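\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Transition probability from the Tonks-Girardeau gas to the super-Tonks-Girardeau gas for any number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the probability that a sudden switch from strong repulsion $\gamma$ to strong attraction $\gamma'$ takes the ground state of the Lieb-Liniger gas on a ring into the super-Tonks-Girardeau state. We prove that it equals $\exp[-\chi_N(1/\gamma-1/\gamma')^2]$, up to an error that vanishes at strong coupling uniformly in the particle number $N$. The coefficient $\chi_N$ is found in closed form for every $N$ and grows as $32N/9$. The switch therefore prepares the super-Tonks-Girardeau state with probability tending to one if and only if $N$ is small compared with the square of the weaker coupling.
\end{abstract}

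\maketitle

{\it Introduction.---} The strongly attractive one-dimensional Bose gas has a highly excited gas-like state, the super-Tonks-Girardeau (STG) gas \cite{Astrakharchik,Batchelor}. Haller {\it et al.} \cite{Haller} produced it from the repulsive Tonks-Girardeau (TG) gas \cite{Girardeau} by a fast change of the interaction. Chen {\it et al.} \cite{Chen} treated this process as a quench of the Lieb-Liniger model \cite{Lieb}. They evaluated the overlap of the two Bethe states numerically for $N=4$ and found it close to one at strong coupling. They expected similar behavior in larger systems, where the integrals become too costly.

Later work has explained much about the final state. Muth and Fleischhauer \cite{Muth} analyzed the two-body quench and simulated $18$ trapped atoms. Girardeau and Astrakharchik \cite{GA} computed few-body overlaps with clusters, and proposed that the STG wave function is that of hard rods. Panfil {\it et al.} \cite{Panfil} studied its metastability and correlations. Exact many-body overlaps are available for an initial ideal condensate \cite{DeNardis,Piroli,Gamayun}, and a strong-coupling expansion of the dynamics has been developed \cite{Granet}. Luttinger liquid theory predicts that ground states at different couplings have an exponentially small overlap, at a rate that depends on a cutoff \cite{Yang,Fjaerestad}. To our knowledge, the TG to STG transition probability has not been obtained for general $N$.

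In this work we derive this probability for all $N$, with proven error bounds. For $N$ up to nearly the cube of the coupling, we show that both Bethe states are close in norm to hard-rod states, whose overlap we evaluate. For larger $N$ we show that the two states are almost orthogonal, using sum rules that control their short-distance structure.

{\it Interacting boson model.---} We set $\hbar=2m=1$ and take a ring of length $N$, so that the density is one and $\gamma=c$ in
\begin{equation}
H=-\sum_j\partial_j^2+2c\sum_{j<l}\delta(x_j-x_l).
\end{equation}
Let $u=1/\gamma$, with $|u|\le1/20$. Throughout, $C$ and the constants in $O(\cdot)$ are independent of $N$ and of the couplings. The quasi-momenta solve the Bethe ansatz equations (BAEs)
\begin{equation}
Nk_a=2\pi I_a-\sum_b\theta(k_a-k_b),\qquad \theta(k)=2\arctan uk,\qquad I_a=a-\tfrac{N+1}2. \label{BAE}
\end{equation}
After division by $N$, the right side is a contraction in the maximum norm, with constant $4|u|$. There is thus a unique real solution. It is analytic in $u$ and satisfies $|k_a|\le4$ and $k_{N+1-a}=-k_a$. For $x_1<\dots<x_N<x_1+N$ the wave function is
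\begin{equation}
\Psi=\sum_P(-1)^P\exp\Big[i\sum_jk_{Pj}x_j+\frac i2\sum_{j<l}\theta(k_{Pl}-k_{Pj})\Big]. \label{wave}
\end{equation}
It is the ground state for $u>0$ \cite{Lieb} and the STG state for $u<0$ \cite{Batchelor}.

The function $\Psi$ depends only on the gaps $g_j=x_{j+1}-x_j$, where $x_{N+1}=x_1+N$, and is invariant under their cyclic shifts. We therefore integrate over the simplex $\Sigma=\{g_j>0,\ \sum g_j=N\}$. The Gaudin-Korepin formula \cite{Korepin} reads
\[
\int_\Sigma|\Psi|^2=\det\Big[\delta_{ab}\Big(N+\sum_l\theta'(k_a-k_l)\Big)-\theta'(k_a-k_b)\Big].
\]
It extends from $u>0$ to $u<0$ by analyticity. If $\theta'$ is replaced by $2u$, the matrix has one eigenvalue $N$ and $N-1$ eigenvalues $N(1+2u)$. The remainder has norm $O(N|u|^3)$, so
\begin{equation}
\int_\Sigma|\Psi|^2=N^N(1+2u)^{N-1}e^{O(N|u|^3)}. \label{norm}
\end{equation}
The symmetry of the roots makes $\Psi/i^{N(N-1)/2}$ real. We denote its normalized version by $\psi_u$.

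{\it Quench dynamics.---} After a switch from $\gamma$ to $\gamma'=1/u'$, the population of $\psi_{u'}$ is, at all times, $\mathcal P=\langle\psi_{u'}|\psi_u\rangle^2$. Define
\[
\Delta=\frac1\gamma-\frac1{\gamma'},\qquad \Gamma=\min(|\gamma|,|\gamma'|),
\]
and
\begin{equation}
\chi_N=\frac23(N^2-1)\sum_{n>N}\frac1{n^2}+\frac{(N-1)(26N+11)}{9N}=\frac{32}9N-2+O(1/N). \label{chi}
\end{equation}
Our result is the following. {\it There are absolute constants $C$ and $\Gamma_0$ such that, for all $N\ge2$ and $\Gamma\ge\Gamma_0$,}
\begin{align}
\big|\mathcal P-e^{-\chi_N\Delta^2}\big|&\le C\,N\,\Gamma^{-3}\ln\Gamma &&\text{\it for any signs of }\gamma,\gamma', \label{A}\\
\big|\mathcal P-e^{-\chi_N\Delta^2}\big|&\le C\,\Gamma^{-1/12} &&\text{\it for }\gamma>0>\gamma'. \label{B}
\end{align}
One of the couplings may be infinite, by continuity.

For the TG to STG switch we have $1/\Gamma\le\Delta\le2/\Gamma$. Let $\Gamma\to\infty$, with $N$ varying in any manner. By (\ref{B}), $\mathcal P\to1$ exactly when $N/\Gamma^2\to0$, and $\mathcal P\to0$ exactly when $N/\Gamma^2\to\infty$. For $\gamma'=-\gamma$ and large $N$ the crossover is
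\begin{equation}
\mathcal P\simeq\exp\Big(-\frac{128N}{9\gamma^2}\Big),
\end{equation}
so half of the population is lost at $N\simeq0.049\gamma^2$. When $N\ll\Gamma^2$, Eq.~(\ref{A}) gives $1-\mathcal P\simeq\chi_N\Delta^2$ with a vanishing relative error. For the system of Ref.~\cite{Chen} the coefficient is $\chi_4=5\pi^2/3-335/72\simeq11.80$.

The next three sections prove (\ref{chi}) and (\ref{A}), and the two after them prove (\ref{B}).

{\it Hard-rod form of the Bethe states.---} We may assume that $\varepsilon=N\Gamma^{-3}\ln\Gamma$ is below a small constant, since (\ref{A}) is trivial otherwise. Put $z_j=g_j-1$. The normalized TG state is
\[
\phi_0(z)\propto\prod_{j<l}\sin\alpha_{jl},\qquad \alpha_{jl}=\pi(x_l-x_j)/N,
\]
which we extend by zero outside $\Sigma$ on the plane $\sum z_j=0$. The ground state of rods of length $-2u$ \cite{Nagamiya} is its dilation,
\begin{equation}
\phi_u(z)=(1+2u)^{-(N-1)/2}\phi_0\big(z/(1+2u)\big).
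\end{equation}
We use this definition for both signs of $u$. The TG positions have the correlation functions of free fermions, which are determinants of positive matrices with unit diagonal. Fischer's inequality gives
\begin{equation}
\rho_n(x_1,\dots,x_n)\le\rho_2(x_1,x_2)\le C(x_1-x_2)^2. \label{rho}
\end{equation}
Hence $\phi_u$ has weight at most $CN\Gamma^{-3}$ outside the set $\Omega=\{g_j\ge4/\Gamma\text{ for all }j\}$.

On $\Omega$, introduce $v_j=(x_j+2uj)/[N(1+2u)]$. These are ordered points of a circle of length one, at least $\eta=1/(N\Gamma)$ apart. Write $\theta(k)=2uk+w(k)$ and $w_{ab}=w(k_a-k_b)$. Since $\sum k_a=0$, the linear part of $\theta$ shifts $x_j$ to $x_j+2uj$ in (\ref{wave}). The BAEs become $N(1+2u)k_a=2\pi I_a-\sum_bw_{ab}$. Substitution gives the exact identity
\begin{equation}
\Psi=\mathcal A[e^\Phi],\qquad \Phi=\frac i2\sum_{a,b}w_{ab}\,s(v_a-v_b). \label{saw}
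\end{equation}
Here $s$ is the odd periodic function equal to $\frac12-v$ for $0<v<1$, and $\mathcal A[\Xi]$ is the signed sum of $\Xi(v)\exp(2\pi i\sum_aI_av_a)$ over permutations of the $v_a$. In particular, $\mathcal A[1]$ is proportional to $\phi_u$.

On $\Omega$ we can replace $s$ by its average over an interval of half-width $\eta$, because $s$ is linear there. We make this replacement and then estimate on the whole circle. The new Fourier coefficients vanish at $q=0$ and are at most $C\min(1/|q|,1/\eta q^2)$. Their moduli sum to at most $C\ln\Gamma$, because $N\le\Gamma^3$. The Taylor coefficients of $w(k-k')$ in $k/4$ and $k'/4$ have moduli summing to at most $C|u|^3$. Therefore
\begin{equation}
\Phi=\sum_\nu t_\nu\Big[\sum_ah^\nu_a(v_a)\Big]\Big[\sum_b\tilde h^\nu_b(v_b)\Big],\qquad t\equiv\sum_\nu|t_\nu|\le C\Gamma^{-3}\ln\Gamma, \label{sep}
\end{equation}
where every $h$ and $\tilde h$ has mean zero and modulus at most one.

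Consider any functions $h_a$ of mean zero with $|h_a|\le R$. Then $\mathcal A[\exp\sum_ah_a(v_a)]$ is a Slater determinant. Its squared norm on $0<v_1<\dots<v_N<1$ is a Gram determinant. Hadamard's inequality and Hoeffding's lemma bound it by
\[
\prod_a\int_0^1e^{2\,{\rm Re}\,h_a}\,dv\le e^{2NR^2}.
\]
A product of $2n$ brackets from (\ref{sep}) is a mixed derivative of such an exponential with respect to $2n$ complex parameters. We apply Cauchy's estimate on circles of radius $R/2n$, with $R^2=n/N$. The image of the product under $\mathcal A$ then has norm at most $(2n/R)^{2n}e^{NR^2}=(4eNn)^n$. Summing the exponential series, with $n!\ge(n/e)^n$, we find
\begin{equation}
\|\mathcal A[e^\Phi]-\mathcal A[1]\|\le\sum_{n\ge1}(4e^2Nt)^n\le C\varepsilon .
\end{equation}

For integrands invariant under translations and cyclic shifts, passing from the $v_j$ to the gaps multiplies integrals by $N^N(1+2u)^{N-1}$. By (\ref{norm}), it follows that $\|\psi_u-\phi_u\|_{L^2(\Omega)}\le C\varepsilon$. Since $\psi_u$ is normalized, its weight outside $\Omega$ must also be at most $C\varepsilon$. The same holds for $u'$. Splitting the overlap into $\Omega$ and its complement gives
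\begin{equation}
\|\psi_u-\phi_u\|^2\le C\varepsilon,\qquad \langle\psi_{u'}|\psi_u\rangle=\langle\phi_{u'}|\phi_u\rangle+O(\varepsilon). \label{rods}
\end{equation}
The first bound is a quantitative form, on the ring, of the correspondence proposed in Ref.~\cite{GA}.

{\it Overlap of hard-rod states.---} Let $b=|\Delta|/(1+u+u')$, which we may take to be nonzero, and let $\zeta_{jl}=\alpha_{jl}-\pi(l-j)/N$. We rescale $z$ so that the two arguments of $\phi_0$ become $(1\pm b)z$. This sends $\alpha_{jl}$ to $\alpha_{jl}\pm b\zeta_{jl}$ and yields
\begin{equation}
\langle\phi_{u'}|\phi_u\rangle=(1-b^2)^{(N-1)/2}\Big\langle\prod_{j<l}\Big(1-\frac{\sin^2b\zeta_{jl}}{\sin^2\alpha_{jl}}\Big)\Big\rangle. \label{prod}
\end{equation}
The average is taken with $\phi_0^2$. The product is set to zero unless all $\alpha_{jl}+b\zeta_{jl}$ lie in $(0,\pi)$, so it always lies in $[0,1]$.

Define
\[
\beta_{jl}=\frac{|\zeta_{jl}|}{\sin\alpha_{jl}},\qquad B=\sum_{j<l}\beta_{jl}^2,\qquad \chi_N=N-1+2\langle B\rangle.
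\]
The next section shows that this $\chi_N$ equals (\ref{chi}). In particular, $\langle B\rangle\le CN$.

We need a bound on the tails of $\beta$. If the shorter arc between two particles has length $\ell$ and consists of $d$ gaps, then $\beta\le\frac\pi2|1-d/\ell|$. For $m\ge10$, the event $\beta>m$ thus forces $\ell<\pi d/2m$. By (\ref{rho}),
\begin{equation}
\sum_{j<l}\Pr(\beta_{jl}>m)\le CN\sum_{d\ge1}\frac{(\pi d/2m)^{d+2}}{d!}\le\frac{CN}{m^3}. \label{tail}
\end{equation}
Put $M=1/2b$ and $Y=b^2\sum\min(\beta_{jl},M)^2$. Integration of (\ref{tail}) gives
\begin{equation}
\sum_{j<l}\langle\min(\beta_{jl},M)^4\rangle\le CN/b,\qquad \langle Y\rangle=b^2\langle B\rangle+O(Nb^3). \label{mom}
\end{equation}
Except with probability $O(Nb^3)$, all $\beta_{jl}$ are at most $M$. The support condition in (\ref{prod}) then holds, and the logarithm of the product is $-Y+O(b^4\sum\beta_{jl}^4)$. The average in (\ref{prod}) is therefore $\langle e^{-Y}\rangle+O(Nb^3)$.

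Now write $\phi_0^2=e^{-W}$. The Hessian $W''=2\sum\nabla\alpha_{jl}\nabla\alpha_{jl}^T/\sin^2\alpha_{jl}$ is positive definite on the convex set $\Sigma$. The Brascamp-Lieb inequality \cite{BL} then states that ${\rm Var}\,Y\le\langle\nabla Y\cdot(W'')^{-1}\nabla Y\rangle$. Each term of $Y$ depends on a single $\alpha_{jl}$, and $|d\beta/d\alpha|\le(1+\beta)/\sin\alpha$. The Cauchy-Schwarz inequality and (\ref{mom}) give
\begin{equation}
{\rm Var}\,Y\le2b^4\sum_{j<l}\big\langle\beta_{jl}^2(1+\beta_{jl})^2\,1_{\beta_{jl}<M}\big\rangle\le CNb^3.
\end{equation}
As $Y\ge0$, we have $|\langle e^{-Y}\rangle-e^{-\langle Y\rangle}|\le\frac12{\rm Var}\,Y$. Thus (\ref{prod}) equals $e^{-\chi_Nb^2/2}+O(Nb^3)$. Together with (\ref{rods}) and $b^2=\Delta^2+O(\Gamma^{-3})$, this proves (\ref{A}).

{\it The coefficient $\chi_N$.---} Let $\Lambda=z\cdot\nabla$. Two integrations by parts give $\langle\Lambda W\rangle=N-1$ and ${\rm Var}(\Lambda W)=\langle\Lambda^2W\rangle$. There are no boundary terms, since $e^{-W}$ has double zeros where $\Lambda W$ has simple poles. Using $\Lambda^2W=\Lambda W+2B$, we obtain
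\begin{equation}
\chi_N={\rm Var}(\Lambda W)=4\big\|(\Lambda+\tfrac{N-1}2)\phi_0\big\|^2. \label{var}
\end{equation}

With $v_j=x_j/N$, the sum $\sum_ls(v_j-v_l)$ equals $j-Nv_j$ plus a term independent of $j$. On translation-invariant functions, $\Lambda$ is therefore the two-body operator
\[
\Lambda=-\frac1N\sum_{j<l}s(v_j-v_l)(\partial_{v_j}-\partial_{v_l}),\qquad s(v)=\sum_{q\ne0}\frac{e^{2\pi iqv}}{2\pi iq}.
\]
It takes the momentum labels $(I,I')$ to $(I+q,I'-q)$ with amplitude $-(I-I')/Nq$.

Acting on the Fermi sea, its diagonal part is $-(N-1)/2$, which cancels in (\ref{var}). By momentum conservation, the rest creates two holes $I>I'$ and two particles $J>J'$ on opposite sides of the sea. Put $m=J-I$ and $m'=J-I'$. The direct and exchange terms add up to
\[
-\frac{m'-m}N\Big(\frac1m+\frac1{m'}\Big)=-\frac1N\Big(\frac{m'}m-\frac m{m'}\Big).
\]
For given $m<m'$, the integer $J-(N-1)/2$ runs from $\max(1,m'-N+1)$ to $\min(m,m+m'-N)$. Hence
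\begin{equation}
T_N\equiv\frac{N^2\chi_N}4=\sum_{1\le m<m'}\big(m-|m'-N|\big)_+\Big(\frac{m'}m-\frac m{m'}\Big)^2.
\end{equation}

The second difference in $N$ of the first factor is $1$ on the lines $m'\pm m=N$, is $-2$ on the line $m'=N$, and vanishes elsewhere. Let $\tau_N=\sum_{n>N}n^{-2}$ and $H_N=\sum_{n\le N}n^{-1}$. The sums of the second factor over these lines are
\begin{align*}
m'-m=N:&\quad N^2(\tfrac{\pi^2}6+\tau_N)+2NH_N,\\
m'+m=N:&\quad N^2(\tfrac{\pi^2}6-\tau_N)-2NH_N+1,\\
m'=N:&\quad N^2(\tfrac{\pi^2}6-\tau_N)-\tfrac{5N}3+\tfrac12+\tfrac1{6N}.
\end{align*}
It follows that $T_{N+1}-2T_N+T_{N-1}=2N^2\tau_N+10N/3-1/(3N)$, with $T_0=T_1=0$. The solution is
\[
T_N=\tfrac16N^2(N^2-1)\tau_N+\tfrac1{36}N(N-1)(26N+11),
\]
which is (\ref{chi}). As a check, for $N=2$ we have $\phi_0=\cos(\pi z_1/2)$, and (\ref{var}) gives $\chi_2=1+\pi^2/3$ directly.

{\it Short-distance properties of the STG gas.---} For larger $N$ we need information that holds at any system size. From now on $N\ge4$. Let $\psi=\psi_u$, with either sign of $u$. On the face $F_j=\{g_j=0\}$ put $D=\partial_{j+1}-\partial_j$ and $S=\partial_{j+1}+\partial_j$. Write $\int_F=\sum_j\int_{F_j}$, where $\int_{F_j}$ means integration over $\Sigma$ against $\delta(g_j)$. We show that
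\begin{equation}
K\equiv\int_F(S\psi)^2\le CNu^2,\qquad X\equiv\sum_j\|\partial_j^2\psi\|^2\le CN. \label{apriori}
\end{equation}
The method extends the Hellmann-Feynman calculation of the contact \cite{Gangardt}. Related uses of the fourth conserved charge appear in Ref.~\cite{Olshanii}.

On $F_j$, the terms of (\ref{wave}) related by the exchange of $Pj$ and $P(j+1)$ form pairs. Each pair obeys the condition $D=c$ and is an eigenfunction of $D^2$. Thus $D\psi=c\psi$ and $D^3\psi=cD^2\psi$ there.

Now give each pair of roots its own coupling $c_{ab}=c+\lambda p(k_a,k_b)$, in both (\ref{BAE}) and (\ref{wave}). Here $p$ is a fixed symmetric polynomial, evaluated at the unperturbed roots. The deformed function is still invariant under translations and cyclic shifts. A dot denotes $\partial_\lambda$ at $\lambda=0$. Since $|\partial_c\theta|\le Cu^2$, the contraction estimate gives $|\dot k_a|\le Cu^2$. The charges $Q_n=\sum_ak_a^n$ with $n=2,3$ thus satisfy $|\dot Q_n|\le CNu^2$. Differentiating the eigenvalue equations and the boundary condition, we get
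\[
\sum_j(-i\partial_j)^n\dot\psi=Q_n\dot\psi+\dot Q_n\psi\ \text{ in }\Sigma,\qquad
(D-c)\dot\psi=h\equiv p(-i\partial_j,-i\partial_{j+1})\psi\ \text{ on }F_j.
\]

We integrate by parts using $\int_\Sigma\partial_j(\cdot)=\int_{F_j}(\cdot)-\int_{F_{j-1}}(\cdot)$. For $n=2$, and for $n=3$ where $Q_3=0$, the result is
\begin{align}
\dot Q_2&=\int_F(\psi D\dot\psi-\dot\psi D\psi)=\int_F\psi h,\nonumber\\
-i\dot Q_3&=\int_F\Big[-\psi SD\dot\psi-\dot\psi SD\psi+\tfrac12(S\psi\,D\dot\psi+D\psi\,S\dot\psi)\Big]\nonumber\\
&=\int_F\Big[-\tfrac c2S(\psi\dot\psi)-\psi Sh+\tfrac12hS\psi\Big].
\end{align}
The derivative $S$ is tangent to $F_j$. The term $S(\psi\dot\psi)$ therefore gives the difference of the integrals of $\psi\dot\psi$ over $F_j\cap F_{j+1}$ and $F_{j-1}\cap F_j$, and these differences cancel in the sum over $j$.

Let $K_1=-\int_F\psi S^2\psi$. The choice $p=(k+k')^2$ gives $\dot Q_2=K_1$, and the choice $p=k+k'$ gives $\dot Q_3=K_1+K/2$. Hence both $K$ and $K_1$ are $O(Nu^2)$. Finally, two integrations by parts in $Q_4=\sum_j\int\psi\,\partial_j^4\psi$ give
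\[
Q_4=X+\int_F\Big[-\tfrac14\psi(3S^2D+D^3)\psi+\tfrac12S\psi\,SD\psi+\tfrac14D\psi\,(S^2+D^2)\psi\Big]=X+\frac c2(K+K_1).
\]
As $Q_4\le4^4N$, this proves (\ref{apriori}).

These bounds control $\psi$ near a collision. Fix all particles except $j$, and let $\varphi(\xi)$ be the value of $\psi$ at $x_j=x_{j-1}+\xi$, for $0<\xi<\ell=g_{j-1}+g_j$. Let $\sigma_-$ and $\sigma_+$ be the values of $S\psi$ on the two faces at the ends. The boundary conditions read
\begin{equation}
\varphi(0)=2u\varphi'(0)-u\sigma_-,\qquad \varphi(\ell)=-2u\varphi'(\ell)+u\sigma_+. \label{bc}
\end{equation}
Taylor's formula then gives
\begin{equation}
\big|\varphi(\xi)-\varphi'(0)(\xi+2u)\big|^2\le2u^2\sigma_-^2+2\xi^3\int_0^\xi\varphi''^2. \label{taylor}
\end{equation}
After integration over the other particles and summation over $j$, the terms $\sigma_\pm^2$ and $\int\varphi''^2$ are bounded by $K$ and $X$, respectively.

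{\it Large particle numbers.---} Let $\gamma>0>\gamma'$. For $N\le\Gamma^{26/9}$, Eq.~(\ref{B}) follows from (\ref{A}). For $N>\Gamma^{26/9}$ the exponential in (\ref{B}) is negligible, and we must show $\mathcal P\le C\Gamma^{-1/12}$.

We may assume $\gamma\le N^{3/5}$. Otherwise we replace $\gamma$ by $N^{3/5}$, which leaves $\Gamma$ unchanged. By (\ref{A}), this changes the initial state by at most $CN^{-1/5}$ in squared norm, which is within the required error. Set
\[
r=\Gamma^{-13/18},\qquad \kappa=\Gamma^{-1/12},\qquad n_0=\kappa Nr^3\ge1.
\]
Call an index $j$ {\it close} if $g_{j-1}<r$, $g_{j-2}>r$ and $g_{j-1}+g_j>2r$. Let $n$ be the number of close indices. We treat the regions $n<n_0$ and $n\ge n_0$ separately.

First we show that the repulsive state $\psi=\psi_u$ has little weight where $n<n_0$. With $\vartheta(x)=\min(1,x_+)$, define a smoothed count
\[
\tilde n=\sum_j\omega_j,\qquad \omega_j=\Big[\vartheta\Big(2-\frac{2g_{j-1}}r\Big)\,\vartheta\Big(\frac{g_{j-2}}r-1\Big)\,\vartheta\Big(\frac{g_{j-1}+g_j}r-2\Big)\Big]^2.
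\]
Then $\tilde n\le n$. Each coordinate enters only four of the $\omega_j$, so $|\nabla\tilde n|^2\le C\tilde n/r^2$. The cutoff $f=\vartheta(2-\tilde n/n_0)$ equals one where $n<n_0$ and obeys $|\nabla f|^2\le C/(n_0r^2)$.

Use $f\psi$ as a trial state at coupling $2c$. Since $\psi$ is an eigenstate at coupling $c$, the ground-state energies satisfy
\begin{equation}
[E(2c)-E(c)]\,\|f\psi\|^2\le\|\psi\nabla f\|^2+c\int_Ff^2\psi^2. \label{trial}
\end{equation}
The BAEs give $E(c)=\pi^2(N^2-1)/[3N(1+2u)^2]+O(Nu^3)$, so the square bracket is at least $Nu$.

At a point of $F_{j-1}$, Eq.~(\ref{bc}) gives $\psi^2\le8u^2\varphi'(0)^2+2u^2\sigma_-^2$. There are three cases.

(i) Suppose $g_{j-2}>3r$ and $g_j>3r$. Integrating (\ref{taylor}), with $0<u\le r$, gives
\[
\varphi'(0)^2\le C\Big[r^{-3}\int_0^{r/2}\varphi^2+\sigma_-^2+r\int\varphi''^2\Big].
\]
On the segment $0<\xi<r/2$ we have $\omega_j=1$. If $f\ne0$ at $\xi=0$, we also have $\tilde n\le2n_0+4$ on this segment. After integration and summation over $j$, the terms $\int_0^{r/2}\varphi^2$ thus contribute at most $2n_0+4$.

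(ii) Suppose $g_j\le3r$. Subtracting the two equations (\ref{bc}) gives
\[
(\ell+4u)|\varphi'(0)|\le(\ell+2u)\int|\varphi''|+u|\sigma_+|+u|\sigma_-|.
\]
Hence $\varphi'(0)^2\le C[r\int\varphi''^2+\sigma_+^2+\sigma_-^2]$.

(iii) Suppose $g_{j-2}\le3r$. This is the mirror image of (ii), with $x_{j-1}$ as the variable.

Altogether, $\int_Ff^2\psi^2\le Cu^2(n_0r^{-3}+rX+K)\le CNu^2\kappa$. Inserting this in (\ref{trial}), we find
\begin{equation}
\int_{n<n_0}\psi^2\le C\Big(\kappa+\frac{\gamma}{\kappa N^2r^5}\Big)\le C\Gamma^{-1/12}. \label{few}
\end{equation}

We turn to the region $n\ge n_0$. Two close indices are never adjacent. Moving the particle of a close index $j$ within $0<\xi<r$ keeps $g_j>r$, and so changes the status of no index. Configuration space therefore splits into cubes $(0,r)^n$, labeled by the set of close indices and the positions of the other particles. On each cube the Hilbert space is a tensor product of $n$ copies of $L^2(0,r)$.

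Let $\Pi_j$ and $\Pi_j'$ project the factor $j$ onto the orthogonal complements of $\xi+2u$ and $\xi+2u'$. Put $\mathcal N=\sum_j\Pi_j$ and $\mathcal N'=\sum_j\Pi'_j$, and let $\psi'=\psi_{u'}$. By (\ref{taylor}) and (\ref{apriori}), the expectations integrated over all cubes satisfy
\begin{equation}
\langle\psi|\mathcal N|\psi\rangle+\langle\psi'|\mathcal N'|\psi'\rangle\le CN(r\Gamma^{-4}+r^4)\le CNr^4. \label{defect}
\end{equation}
The functions $\xi+2u$ and $\xi+2u'$ have Gram determinant $\Delta^2r^4/3$ and squared norms at most $Cr^3$. Since $\Delta\ge1/\Gamma$, the sine $\mu$ of the angle between them obeys $\mu\ge1/(C\Gamma r)$.

Work on a single cube. The operator $Z_j=\Pi'_j-\Pi_j-\mu^2$ has norm at most $2\mu$, and $(1-\Pi_j)Z_j(1-\Pi_j)=0$. Thus
\[
\sum_jZ_j=\sum_jZ_j\Pi_j+V^\dagger,\qquad V=\sum_j(1-\Pi_j)Z_j\Pi_j.
\]
By the Cauchy-Schwarz inequality, both $\sum_jZ_j\Pi_j\psi$ and $V\psi$ have norm at most $2\mu\sqrt n\,\langle\psi|\mathcal N|\psi\rangle^{1/2}$. Moreover $[V,V^\dagger]\le4\mu^2n$. It follows that
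\begin{equation}
\|(\mathcal N'-\mathcal N-n\mu^2)\psi\|\le4\mu\sqrt n\,\langle\psi|1+\mathcal N|\psi\rangle^{1/2}.
\end{equation}
The same bound holds with primed and unprimed quantities exchanged. So $\psi$ and $\psi'$ are approximate eigenvectors of $\mathcal N'-\mathcal N$, with the opposite eigenvalues $\pm n\mu^2$. Evaluating $\langle\psi|\mathcal N'-\mathcal N|\psi'\rangle$ in both ways gives, on the cube,
\[
|\langle\psi|\psi'\rangle|\le\frac2{\mu\sqrt n}\Big[\langle\psi|1+\mathcal N|\psi\rangle^{1/2}\|\psi'\|+\|\psi\|\,\langle\psi'|1+\mathcal N'|\psi'\rangle^{1/2}\Big].
\]
We integrate over the cubes with $n\ge n_0$ and use (\ref{defect}):
\begin{equation}
\Big|\int_{n\ge n_0}\psi\psi'\Big|^2\le\frac{C(1+Nr^4)}{\mu^2n_0}\le\frac C\kappa\Big(\frac{\Gamma^2}{Nr}+\Gamma^2r^3\Big)\le C\Gamma^{-1/12}.
\end{equation}
Together with (\ref{few}), this gives $\mathcal P\le C\Gamma^{-1/12}$ and completes the proof of (\ref{B}).

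{\it Summary.---} We have shown that the TG to STG transition probability at strong coupling is $e^{-\chi_N\Delta^2}$ for every particle number, with $\chi_N$ given exactly by (\ref{chi}). The nearly complete transfer found for four particles in Ref.~\cite{Chen} persists while $N\ll\Gamma^2$ and is lost for $N\gg\Gamma^2$. A small $\mathcal P$ does not by itself signal collapse, since $\chi_N$ arises from particle-hole excitations of the gas.

Our results concern the ring and do not include a trap. The constants in the bounds have not been evaluated, and the exponent $1/12$ has not been optimized. The errors are absolute, so the rate at which $\mathcal P$ decays as $N\to\infty$ at fixed couplings is not determined here.

\end{document}
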